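# SCATTERING ON THE IDELE CLASSES AND THE GLOBAL TRACE FORMULA OF CONNES

Claude

*Autonomous unpublished manuscript*

We evaluate the global cutoff trace of Connes over an arbitrary number field, with no hypothesis on the zeros of its L-functions. Each critical zero is counted with its exact multiplicity. The other zeros enter through the time delay of Burnol's adelic scattering. It follows that the global trace formula is equivalent to the Riemann Hypothesis for all Hecke L-functions of the field. The evaluation also applies to every cuspidal L-function of GL(n) and, over the rationals, to the prolate cutoff proposed by Connes. For the Riemann zeta function, a single test function whose support contains no prime already decides the question.

**TABLE OF CONTENTS**

Introduction
Fourier analysis on the idele classes and the cutoff
The oscillator spaces and an exact trace
The edge of the cutoff and the scattering matrix
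The spectral density of a cutoff
The global trace formula
The contraction semi-group and the zeros
Evaluation of the trace with the prolate cutoff
References

## Introduction

Each local term of Weil's explicit formula [We52] is known to be the finite part of a trace. Connes [Co99] obtains it by cutting off functions and their Fourier transforms at a size $\Lambda$, and he does the same for any finite set of places. At one finite place Burnol [Bu99] computed this trace exactly, and related the local term to the time delay of a Lax-Phillips scattering.

The formula which bears on the Riemann Hypothesis involves all places at once. Let $Q_\Lambda$ be the orthogonal projection onto the functions on the adele classes which, together with their Fourier transforms, vanish for $|x|>\Lambda$. The global trace formula is the statement
$$\operatorname{Tr}(Q_\Lambda U(h))=2h(1)\log\Lambda-\mathcal W(h)+o(1),\tag{0}$$
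where $\mathcal W(h)$ is the sum of the local terms and of the two polar terms. (Connes moves the polar terms to the left by adding two dimensions to the space.) For function fields he computed the limit in terms of the harmonic measures of the zeros, and proved that (0) is equivalent to the Riemann Hypothesis [Co99, VIII, Theorem 5 and Lemma 3]. See also [De01].

That proof uses two facts which fail for number fields: the support conditions can be met exactly, and each L-function has finitely many zeros. For $\zeta$, Connes proposes the span of the prolate functions of index at most $4\Lambda^2$, and asserts that his results carry over. The equivalence is often quoted for all global fields, but we know of no published proof in characteristic zero. Meyer's global trace formula [Me05] is set outside Hilbert space and carries no positivity. The recent work on prolate functions and Weil's quadratic form [CC23], [ACL26], [CK26] concerns the small eigenvalues of that form, not this trace.

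We prove (Theorem VI) that over every number field
$$\operatorname{Tr}(Q_\Lambda U(h))=2h(1)\log\Lambda-\mathcal W(h)+R(h)+o(1),$$
$$R(h)=2\sum_\chi\ \sum_{\substack{L(\frac12+\beta+i\gamma,\chi)=0\\ \beta>0}}\ \int h(u)\,\chi(u)|u|^{i\gamma}\sinh\big(\beta\,\big|\log|u|\big|\big)\,d^\times u .$$
Here the support conditions are imposed up to a tolerance, on which the answer does not depend. Theorem IX gives the same answer for the prolate cutoff, and so proves Connes's assertion. We do not prove the Riemann Hypothesis, which is the statement $R=0$.

The proof starts from the harmonic oscillator. The first $N$ polynomial multiples of the completed L-function span a space on which the trace of a resolvent can be computed exactly, in terms of one reproducing kernel. That kernel lives at the edge of the cutoff. Near the edge the space converges to the invariant subspace which defines Burnol's adelic scattering [Bu01]. This gives a lower bound for the trace of one positive function. Any finite set of zeros gives an upper bound for the trace of every positive function. The two bounds meet, and this determines the limit.

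Several ideas are borrowed. The form of the answer and the upper bound come from Connes's function field argument. The link between Hermite functions and polynomial multiples of $\xi$ is in [BN86] and [CCM24]. Theorems I, II and III are relatives of the Christoffel-Darboux formula, of the restricted range inequalities of Freud and Mhaskar-Saff, and of Szegő's theorem.

## Fourier analysis on the idele classes and the cutoff

For a function $f$ on $\mathbb R$ we write $\hat f(z)=\int f(x)e^{zx}dx$. We put $\|F\|_\sigma^2=\int|F(\sigma+it)|^2\frac{dt}{2\pi}$, so that $\|\hat f\|_\sigma=\|e^{\sigma x}f\|$. Let $D$ be the skew-adjoint operator which multiplies $\hat f$ by $z$. The transforms of $L^2(-\infty,0)$ form the Hardy space $H^2$ of $\operatorname{Re}z>0$. Scalar products are linear on the right, and $U(h)$ is convolution with $h$.

Let $K$ be a number field of degree $d$, $C$ its idele class group and $C^1$ the compact subgroup of classes of modulus $1$. Let $a_x$ be the idele equal to $e^{x/d}$ at the infinite places and to $1$ elsewhere. Then $|a_x|=e^x$ and $C=C^1\times\mathbb R$. The measure $d^\times u$ is the product of the Haar probability of $C^1$ with $dx$. For a character $\chi$ of $C^1$, extended trivially to the $a_x$, put
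$$f_\chi(x)=\int_{C^1}f(va_x)\chi(v)\,dv,\qquad \hat f(\chi;z)=\widehat{f_\chi}(z).$$
This decomposes $L^2(C)$ into copies of $L^2(\mathbb R)$. With $s=\frac12+z$ and $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$, let
$$\xi_\chi(z)=q^{s/2}\prod_{j=1}^d\Gamma_{\mathbb R}(s+\mu_j)\,L(s,\chi)$$
be the completed L-function, multiplied by $s(s-1)$ if $\chi=1$. Put $|\chi|=\sum|\mu_j|$. Zeros are written $\rho=\beta+i\gamma$ in the variable $z$, so the critical line is $\beta=0$. They are always counted with multiplicity.

A test function is a Schwartz-Bruhat function on $C$ with compact support. Its components $h_\chi$ vanish unless $q$ is bounded, and they decrease rapidly with $|\chi|$, together with their derivatives. For bounded $q$ the number of characters with $|\chi|\le X$ grows polynomially in $X$. The explicit formula [We52], written with the conductor operators $H_\nu$ of [Bu98], [Bu99], is
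$$\sum_\chi\sum_{\xi_\chi(\rho)=0}\hat h(\chi;\rho)=\mathcal W(h):=\hat h(1;\tfrac12)+\hat h(1;-\tfrac12)+\sum_\nu H_\nu(h|_{K_\nu^\times})(1).\tag{1}$$

Let $\mathcal S_0$ be the space of Schwartz-Bruhat functions on the adeles with $\varphi(0)=\int\varphi=0$, and let
$$E\varphi(u)=|u|^{1/2}\sum_{\alpha\in K^\times}\varphi(\alpha u).$$
We use the following facts from [Ta50], [Co99], [Bu01]. The function $E\varphi$ decreases faster than any power of $|u|$ at $0$ and at $\infty$. The map $E$ commutes with the unitary dilations and turns the Fourier transform into $u\mapsto1/u$. Its image is dense, so Connes's Hilbert space is $L^2(C)$. Finally $\widehat{E\varphi}(\chi;z)$ is a Tate integral, hence an entire multiple of $\xi_\chi$.

Every polynomial multiple of $\xi_\chi$ occurs in this way. Indeed Tate's standard function, suitably dilated, gives a constant times $\xi_\chi$, without the factor $s(s-1)$. To bring it into $\mathcal S_0$, apply $D^2-\frac14$ if $\chi=1$. If $\chi\ne1$, subtract its dilate by an idele of modulus $1$ on which $\chi$ is not $1$. Then apply polynomials in $D$.

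We now define the cutoff. Throughout, $\ell=\log\Lambda$. Consider the quadratic form
$$A_\Lambda[f]=\Lambda^{-2}\int_{|u|>\Lambda}\big(|f(u)|^2+|f(1/u)|^2\big)|u|^2d^\times u=\sum_\chi\int_{|x|>\ell}|f_\chi(x)|^2e^{2(|x|-\ell)}dx.\tag{2}$$
For $f=E\varphi$ it measures what is left of $\varphi$ and of its Fourier transform beyond $\Lambda$. We take as its domain the closure of $E(\mathcal S_0)$ for the norm $\|e^{|x|}f\|$. The form is then closed, and defines a self-adjoint operator $A_\Lambda\ge0$.

Let $Q_\Lambda$ be the spectral projection of $A_\Lambda$ for $[0,\varepsilon^2]$. The exact support conditions used for function fields correspond to $\varepsilon=0$. We allow any $\varepsilon=\varepsilon(\Lambda)$ such that
$$\varepsilon\log\Lambda\to0,\qquad\log(1/\varepsilon)=o(\Lambda^{2/d}),\tag{3}$$
for example $\varepsilon=1/\Lambda$.

Only a few properties of $\xi_\chi$ will matter. Let $b$ be real, and let $d\ge1$ and $M\ge\max(2,|b|)$ be integers. We call an entire function $\xi$ *admissible*, with parameters $(d,b,M)$, if $|\xi(-\bar z)|=|\xi(z)|$, if its zeros lie in $|\operatorname{Re}z|<\frac12$, and if
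$$\xi(z)=e^{bz}\,\Gamma\Big(\frac{dz+1}2\Big)G(z)$$
with
$$|G(z)|\le|z+2|^M\quad(\operatorname{Re}z\ge0),\qquad|G(z)|\ge|z+2|^{-M}\quad(\operatorname{Re}z\ge\tfrac32).\tag{4}$$

**Lemma:** *The function $\xi_\chi$ is admissible with $b=\frac12\log q-\frac d2\log(\pi d)$. For bounded $q$ one may take $M_\chi=O((1+|\chi|)^2)$. The completed L-function of a unitary cuspidal representation of $GL(n)$ over $K$, $n\ge2$, is admissible with $d=n[K:\mathbb Q]$* •

**Proof:** In both cases $\operatorname{Re}\mu_j>-\frac12$, the functional equation holds, and $L$ has no zero in $\operatorname{Re}s\ge1$. Moreover $L$, or $(s-1)L$ if there is a pole, is polynomially bounded in $q$, the $\mu_j$ and $s$ for $\operatorname{Re}s\ge\frac12$. See [GJ72], [JS76], [JS81] and [IK04, Ch. 5]. The Euler product gives $|L(s)|\ge\zeta(\frac32)^{-d}$ for $\operatorname{Re}s\ge2$.

By Gauss's formula, $\Gamma(\frac{dz+1}2)$ is a constant times $d^{dz/2}\prod_{j=1}^d\Gamma(\frac z2+\frac{2j-1}{2d})$. Compare its $j$-th factor with $\Gamma(\frac z2+\frac14+\frac{\mu_j}2)$. Since $\Gamma'/\Gamma(y)=O(\log(2+|y|))$ when $\operatorname{Re}y$ stays above a positive constant, the logarithm of the ratio is $O((1+|\mu_j|)\log(2+|z|+|\mu_j|))$. This gives (4) •

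In the next three sections $\xi$ is any admissible function. The letter $c$ denotes positive constants which depend only on $d$.

## The oscillator spaces and an exact trace

Let $V_N\subset L^2(\mathbb R)$ be the space of functions $f$ with $\hat f=\xi P$, where $P$ is a polynomial of degree less than $N$. Let $\Pi_N$ be its orthogonal projection. For $\zeta$, the elements of $V_N$ come under $E$ from combinations of Hermite functions.

**Theorem I:** *Let $\operatorname{Re}w>\frac12$, and let $k\in V_N$ be such that $\langle k|f\rangle=\hat f(w)$ on $V_N$. Then*
$$\operatorname{Tr}\big(\Pi_N(w-D)^{-1}\big)=\frac{\hat k'(w)}{\hat k(w)}-\frac{\xi'(w)}{\xi(w)}+\frac{\langle k|(w-D)^{-1}k\rangle}{\langle k|k\rangle}\quad\bullet$$

**Proof:** Write $\hat k=\xi P_k$, and note that $\hat k(w)=\|k\|^2\ne0$. For $\hat f=\xi P$,
$$\frac{\hat f(z)}{w-z}=\xi(z)\frac{P(z)-P(w)}{w-z}-\frac{P(w)}{P_k(w)}\,\xi(z)\frac{P_k(z)-P_k(w)}{w-z}+\frac{\hat f(w)}{\hat k(w)}\,\frac{\hat k(z)}{w-z}.$$
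The first term defines an operator on $V_N$ which lowers the degree, so its trace is $0$. The second defines an operator of rank at most one on $V_N$, with trace $P_k'(w)/P_k(w)$. The third, composed with $\Pi_N$, has rank one, and its trace is the last term of the statement •

Next we locate $V_N$. Put
$$\ell_N=b+\tfrac d2\log(2N).$$

**Theorem II:** *There is $c_0=c_0(d)$ with the following property. Let $N\ge2$, $0<\eta\le1$, $\eta^2N\ge c_0M\log N$ and $\ell\ge\ell_N+2d\eta$. Then for $f\in V_N$*
$$\int_{|x|>\ell}|f(x)|^2e^{8(|x|-\ell)}dx\le e^{-2\eta^2N}\|f\|^2\quad\bullet$$

**Proof:** For $g$ on $(0,\infty)$ put $\mathcal Mg(z)=\sqrt{d/2}\int_0^\infty g(y)\,y^{(dz-1)/2}dy$. Then $\|\mathcal Mg\|_\sigma=\|y^{d\sigma/2}g\|$, the last norm being that of $L^2(dy)$. Multiplication by $z$ corresponds to $-\frac2d(y\partial_y+\frac12)$. The elements of $V_N$ are given by $\hat f=e^{bz}G\phi$, where $\phi=\mathcal Mg$ and $g$ is $e^{-y}$ times a polynomial of degree less than $N$.

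The Laguerre functions $e_n(y)=\sqrt2e^{-y}L_n(2y)$, $n<N$, are an orthonormal basis of these $g$. They satisfy $|e_n|\le\sqrt2$ and
$$2ye_n=(2n+1)e_n-(n+1)e_{n+1}-ne_{n-1},\qquad(2y\partial_y+1)e_n=(n+1)e_{n+1}-ne_{n-1}.$$
So on their span, multiplication by $y$ has norm at most $2N$ and multiplication by $z+2$ has norm at most $4N$. Each raises $N$ by one. We may assume $M\le N$, and then for every integer $j\ge0$
$$\|(z+2)^M\phi\|_{2j/d}\le(8N)^M\big(2(N+M+j)\big)^j\|\phi\|_0.\tag{5}$$
Also $|g|^2\le2N\|g\|^2$. So at least half of $\|g\|^2$ comes from $y\ge1/(4N)$, and $\|\phi\|_2\ge(8N)^{-d}\|\phi\|_0$.

Two applications of the Cauchy-Schwarz inequality, in $t$ and in $x$, give
$$\|\phi\|_2^4\le\|G\phi\|_2^2\,\|\phi/G\|_2^2\le\|G\phi\|_0\,\|G\phi\|_4\,\|\phi/G\|_2^2 .$$
By (4) and (5), both $\|G\phi\|_4$ and $\|\phi/G\|_2$ are at most $N^{cM}\|\phi\|_0$. Hence $\|\phi\|_0\le N^{cM}\|f\|$.

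Take $j=\lceil\eta N\rceil$ and $\sigma=2j/d$. For $c_0$ large we have $\sigma\ge4$ and $M+j\le2\eta N$. Since $e^{\sigma\ell}\ge e^{b\sigma}(2N)^je^{4\eta j}$, (4) and (5) give
$$\|e^{\sigma(x-\ell)}f\|\le N^{cM}\Big(1+\frac{M+j}N\Big)^je^{-4\eta j}\|f\|\le N^{cM}e^{-2\eta^2N}\|f\|\le\tfrac12e^{-\eta^2N}\|f\|.$$
This bounds the right tail. The left tail follows, because the symmetry of $\xi$ makes $V_N$ stable under $f(x)\mapsto\overline{f(-x)}$ •

## The edge of the cutoff and the scattering matrix

By (4) the zeros with $\beta>0$ satisfy the Blaschke condition in the right half-plane. Let $B$ be their Blaschke product. For a Hecke character, $B^{-2}$ is the scattering matrix of [Bu01], apart from a factor due to the pole.

Let $V_N'$ be the space of the translates $f(x+\ell_N)$, $f\in V_N$. Its transforms are the functions $G\,\mathcal Mg$, where $g$ is $e^{-2Ny}$ times a polynomial of degree less than $N$. We identify functions with their transforms.

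**Edge Lemma:** *Every element of $BH^2$ is the norm limit of a sequence $f_N\in V_N'$. If $f_N\in V_N'$ converges weakly to $f$ along a subsequence, then $f\in BH^2$ and $\hat f_N\to\hat f$ locally uniformly in $0<\operatorname{Re}z<4$* •

**Proof:** We start with the second assertion. For each fixed $\eta$, Theorem II gives $\int_{x>2d\eta}|f_N|^2e^{8x}dx\to0$. So $f$ vanishes for $x>0$ and the transforms converge as stated. The limit inherits the zeros of $B$, hence lies in $BH^2$.

For the first assertion, consider the functions $G\,\mathcal Mg$ with $g\in C_c^\infty(0,1)$. They are dense in $BH^2$, by the following argument of [Bu01]. Their closure is a subspace of $H^2$ stable under $e^{-az}$, $a\ge0$. So it equals $\Theta H^2$ with $\Theta$ inner [La59]. The zeros of $\Theta$ are those of $G$ in the right half-plane. There is no singular factor on the axis, since the functions are entire. There is no factor $e^{-az}$, by the lower bound in (4), since $g\ge0$ may be supported near $1$. Thus $\Theta$ is a constant times $B$.

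It remains to approximate $G\,\mathcal Mg$. Put
$$g_N(y)=2\sum_{n<N}(-1)^ng(n/N)\,e^{-2Ny}L_n(4Ny).$$
The Laplace transform of $e^{-y}L_n(2y)$ at $v$ is $(v-1)^n(v+1)^{-n-1}$. Hence, with $\theta=2\arctan(\tau/2N)$,
$$\int_0^\infty g_N(y)e^{-i\tau y}dy=\frac{\Phi_N(\theta)}{1+i\tau/2N},\qquad\Phi_N(\theta)=\frac1N\sum_ng(n/N)e^{-in\theta}.\tag{6}$$
These Riemann sums converge pointwise to the Fourier transform of $g$. Summation by parts gives $\Phi_N^{(j)}(\theta)=O(N^j(1+N|\theta|)^{-j-1})$ for $|\theta|<\pi$. Also $\tau\partial_\tau=\sin\theta\,\partial_\theta$. So any fixed power of $\tau\partial_\tau$, applied to (6), is
$$O\big((1+N|\theta|)^{-1}(1+|\tau|/N)^{-1}\big)=O\big((1+|\tau|)^{-1}\big),$$
uniformly in $N$.

Therefore $g_N\to g$ in $L^2$, and $(y\partial_y)^jg_N$ stays bounded in $L^2$ for every $j$. By interpolation $\|(z+2)^M\mathcal M(g_N-g)\|_0\to0$, and (4) completes the proof •

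**Theorem III:** *For $\frac12<\operatorname{Re}w<4$ and $N\to\infty$,*
$$\operatorname{Tr}\big(\Pi_N(w-D)^{-1}\big)=\ell_N-\frac{\xi'(w)}{\xi(w)}+\frac{B'(w)}{B(w)}+o(1).$$
*Moreover $|\operatorname{Tr}(\Pi_N(2-D)^{-1})-\ell_N|\le cM^2$ whenever $N\ge2$ and $N\ge c_0M\log N$* •

**Proof:** Let $k_N\in V_N'$ represent evaluation at $w$. The function $\hat k$ of Theorem I is a constant times $e^{\ell_Nz}\hat k_N$. So
$$\operatorname{Tr}\big(\Pi_N(w-D)^{-1}\big)=\ell_N-\frac{\xi'(w)}{\xi(w)}+\frac{\hat k_N'(w)}{\hat k_N(w)}+\frac{\langle k_N|(w-D)^{-1}k_N\rangle}{\|k_N\|^2}.\tag{7}$$
The $k_N$ are bounded, by Theorem II. By the Edge Lemma, any weak limit point $k_\infty$ lies in $BH^2$ and represents evaluation at $w$ there. Hence
$$\hat k_\infty(z)=\frac{\overline{B(w)}B(z)}{z+\bar w}.$$
The convergence holds in norm, because $\|k_N\|^2=\hat k_N(w)\to\hat k_\infty(w)=\|k_\infty\|^2$.

So the third term of (7) tends to $B'(w)/B(w)-1/(2\operatorname{Re}w)$. The fourth tends to the mean of $(w-it)^{-1}$ for the weight $|w-it|^{-2}$, which is $1/(2\operatorname{Re}w)$. This proves the first statement.

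For the second, take $w=2$ and $F=\hat k_N/\|k_N\|$. Theorem II with $\eta=1$ gives $|F|\le c$ on the disc $|z-2|\le1$. The function $F$ maximizes $|\hat f(2)|$ on the unit sphere of $V_N'$. So its polynomial factor has no root $a$ with $\operatorname{Re}a>0$: replacing $z-a$ by $z+\bar a$ would keep the norm and increase the value. Thus $F$ has no zero in the disc.

To bound $F(2)$ from below, put $v=(dz+1)/2$ and consider
$$\hat f(z)=(2N)^{-dz/2}\,G(z)\,\frac{\Gamma(v+N)}{v(v+1)\cdots(v+M)}.$$
This is an element of $V_N'$. On the imaginary axis $|v+j|\ge|z+2|/4$, so $\|f\|\le4^{M+1}\Gamma(N+\frac12)$. On the other hand
$$|\hat f(2)|\ge2^{-d}4^{-M}(d+M+1)^{-M-1}\Gamma(N+\tfrac12).$$
Hence $F(2)\ge e^{-cM^2}$, and the Borel-Carathéodory inequality gives $|F'(2)/F(2)|\le cM^2$. The same inequality, applied to $\log G$ on $|z-2|\le\frac12$, gives $|\xi'(2)/\xi(2)|\le cM$. The last term of (7) has modulus at most $\frac12$ •

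## The spectral density of a cutoff

For a closed subspace $W\subset L^2(\mathbb R)$ with orthonormal basis $(f_j)$, put $\kappa_W(t)=\sum_j|\hat f_j(it)|^2$. This is the diagonal of the kernel of its projection in the spectral variable. Let $\omega_\rho$ be the harmonic measure of $\rho$ on the critical line:
$$d\omega_\rho(t)=\frac1\pi\,\frac{|\beta|\,dt}{\beta^2+(t-\gamma)^2}\quad(\beta\ne0),\qquad\omega_\rho=\delta_\gamma\quad(\beta=0).$$
The density of $\sum_{\beta\ne0}\omega_\rho$ with respect to $\frac{dt}{2\pi}$ is the derivative of the phase of $B^{-2}$, that is, the time delay of the scattering.

Put $p(t)=\operatorname{Re}(2-it)^{-1}=2/(4+t^2)$, so that $\int p\frac{dt}{2\pi}=\frac12$. The function $\xi$ has order at most one. Hadamard's factorization and the symmetry of $\xi$ give $\operatorname{Re}\xi'/\xi(2)=\sum_\rho\operatorname{Re}(2-\rho)^{-1}$. Subtracting $\operatorname{Re}B'/B(2)$ replaces each $\rho$ with $\beta>0$ by $-\bar\rho$. So the real part of Theorem III reads
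$$\int p\,\kappa_{V_N}\frac{dt}{2\pi}=\ell_N-\sum_\rho\int p\,d\omega_\rho+o(1),\tag{8}$$
and the sum converges.

We call a family of closed subspaces $W=W_\ell$, $\ell\to\infty$, a *cutoff for $\xi$* if it has the following three properties.

**(a)** For $f\in W$ the integral $\hat f(z)$ converges absolutely in $|\operatorname{Re}z|<\frac12$, and $\hat f/\xi$ is holomorphic there.

**(b)** There are $\ell'=\ell+o(1)$, $\varepsilon'=o(1/\ell)$ and $T\to\infty$ (possibly $T=\infty$) such that $\int_{|t|>T}p\,\kappa_W\,dt\to0$, and such that each $f\in W$ admits $f_1\in L^2(-\ell',\ell')$ with $\|f_1\|\le\|f\|$ and
$$|\hat f(z)-\hat f_1(z)|\le\varepsilon'e^{\ell'|\operatorname{Re}z|}\|f\|\qquad(|\operatorname{Re}z|<\tfrac12,\ |\operatorname{Im}z|\le T).$$

**(c)** There are $N$ with $\ell_N=\ell+o(1)$, and $\varepsilon''=o(1/N)$, such that every unit vector of $V_N$ is within $\varepsilon''$ of $W$.

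**Theorem IV:** *Let $W$ be a cutoff for $\xi$, and let $\phi$ be continuous with $\phi=O(p)$. Then*
$$\int\phi\,\kappa_W\frac{dt}{2\pi}=2\ell\int\phi\,\frac{dt}{2\pi}-\sum_\rho\int\phi\,d\omega_\rho+o(1)\quad\bullet$$

**Proof:** Let $Q$ be the projection onto $W$. From $Q\Pi_NQ\le Q$ and (c) we get the lower bound
$$\int p\,\kappa_W\frac{dt}{2\pi}\ge\int p\,\kappa_{V_N}\frac{dt}{2\pi}-N\varepsilon''.\tag{9}$$

For the upper bound, fix a finite set $\Sigma$ of zeros, each taken with its full multiplicity $m_\rho$. Implied constants may depend on $\Sigma$. Let $Y\subset L^2(-\ell',\ell')$ be spanned by the $x^je^{\bar\rho x}$ with $\rho\in\Sigma$ and $j<m_\rho$. We choose a basis of $Y$ in three groups.

- For $\beta>0$, orthonormalize these functions in $L^2(-\infty,0)$, taking $j$ in increasing order for each $\rho$. The resulting functions $y$ have transforms $\sqrt{2\beta}/(z+\bar\rho)$ times finite Blaschke products (the Malmquist-Takenaka basis). So $|\hat y(it)|^2\frac{dt}{2\pi}=d\omega_\rho$. Translate them by $\ell'$ and restrict them to the interval.
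- For $\beta<0$, do the same in $L^2(0,\infty)$ and translate by $-\ell'$.
- For $\beta=0$, take $y=\ell'^{-1/2}P_j(x/\ell')e^{-i\gamma x}$, where the $P_j$ are the orthonormal Legendre polynomials. Then $|\hat y(it)|^2\frac{dt}{2\pi}\to\delta_\gamma$.

The first two groups are concentrated at opposite ends of the interval, and the third is uniformly $O(\ell^{-1/2})$. Together with the Riemann-Lebesgue lemma, this shows that the Gram matrix tends to the identity. Hence, against bounded continuous functions,
$$\kappa_Y\frac{dt}{2\pi}\to\sum_{\rho\in\Sigma}\omega_\rho.\tag{10}$$

Let $f\in W$ be a unit vector. By (a), the derivatives of $\hat f_1$ at $\rho$ of order less than $m_\rho$ are those of $\hat f_1-\hat f$. If $\pm\beta>0$, apply Cauchy's estimates to $e^{\mp\ell'z}(\hat f_1-\hat f)$ on a small fixed disc around $\rho$. If $\beta=0$, apply them to $\hat f_1-\hat f$ on a disc of radius $1/\ell'$. By (b) we get $\langle y|f_1\rangle=O(\varepsilon')$ for each basis vector $y$. So the projection $\Pi_Y$ onto $Y$ satisfies
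$$\|\Pi_Yf_1\|=O(\varepsilon').\tag{11}$$

The function $e^{-itx}$ has squared norm $2\ell'$ on the interval, and its projection to $Y$ has squared norm $\kappa_Y(t)$. So for $|t|\le T$
$$|\hat f(it)|\le\sqrt{2\ell'-\kappa_Y(t)}+O(\varepsilon'\sqrt\ell).$$
Taking the supremum over $f$ gives $\kappa_W\le2\ell-\kappa_Y+o(1)$, uniformly for $|t|\le T$.

Put $\nu=2\ell-\kappa_W-\kappa_Y$. Its negative part is uniformly $o(1)$ for $|t|\le T$, and is at most $\kappa_W+\kappa_Y$ elsewhere. Since $\int\kappa_Y\frac{dt}{2\pi}=\dim Y$, the integral of this negative part against $p$ tends to $0$. On the other hand (8), (9) and (10) bound $\int p\,\nu$ from above. We obtain
$$\limsup\int p\,|\nu|\,\frac{dt}{2\pi}\le\sum_{\rho\notin\Sigma}\int p\,d\omega_\rho.\tag{12}$$
The right side is arbitrarily small for large $\Sigma$. With (10), this proves the theorem •

## The global trace formula

We first treat one L-function. Let $\xi$ be admissible. Let $\mathcal R$ be a vector space of functions with $e^{|x|}f\in L^2(\mathbb R)$, which contains every $V_N$, and such that $\hat f/\xi$ is holomorphic in $|\operatorname{Re}z|<1$ for $f\in\mathcal R$. Define $A_\Lambda$ and $Q_\Lambda$ as in (2) and (3), from the form $\int_{|x|>\ell}|f|^2e^{2(|x|-\ell)}dx$ on the closure of $\mathcal R$.

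For $\xi_\chi$ we take the functions $(E\varphi)_\chi$. For a cuspidal representation of $GL(n)$ we take the span of the functions whose transforms are its Godement-Jacquet integrals [GJ72].

**Theorem V:** *For $h\in C_c^\infty(\mathbb R)$ the operator $Q_\Lambda U(h)$ is of trace class, and*
$$\operatorname{Tr}(Q_\Lambda U(h))=2h(0)\log\Lambda-\sum_\rho\int\hat h(it)\,d\omega_\rho(t)+o(1).$$
*The sum equals $\sum_\rho\hat h(\rho)$ for all $h$ if and only if all the zeros of $\xi$ are critical* •

**Proof:** Write $Q_\Lambda U(h)=(Q_\Lambda\cosh x)\,((\cosh x)^{-1}U(h))$. The first factor has norm at most $\Lambda(1+\varepsilon)$. The kernel of the second is a Schwartz function, so it is of trace class. The trace is therefore $\int\hat h(it)\kappa_W(t)\frac{dt}{2\pi}$, where $W$ is the range of $Q_\Lambda$. We check that $W$ is a cutoff.

Property (a) passes from $\mathcal R$ to its closure for the norm $\|e^{|x|}f\|$. For (b), let $f_1$ be the restriction of $f$ to $(-\ell,\ell)$. Since $A_\Lambda[f]\le\varepsilon^2\|f\|^2$, the Cauchy-Schwarz inequality gives (b) with $\ell'=\ell$, $\varepsilon'=\sqrt2\,\varepsilon$ and $T=\infty$. It also gives, for large $\Lambda$,
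$$\kappa_W\le(\sqrt{2\ell}+\varepsilon)^2\le2\ell+1.\tag{13}$$

For (c), define $\eta$ by $\eta^4=(\log(1/\varepsilon)+\ell^2)\Lambda^{-2/d}$. By (3), $\eta\to0$. Let $N$ be the largest integer with $\ell_N\le\ell-2d\eta$. Then $N\asymp\Lambda^{2/d}$, $\ell_N=\ell+o(1)$, and
$$\eta^2N/(\log(1/\varepsilon)+\ell^2)\to\infty.\tag{14}$$
So Theorem II applies. For a unit vector $f\in V_N$ it gives
$$\|(1-Q_\Lambda)f\|\le\varepsilon^{-1}A_\Lambda[f]^{1/2}\le\varepsilon^{-1}e^{-\eta^2N}=o(1/N).$$
The formula now follows from Theorem IV.

If all the zeros are critical, the two sums agree. Conversely, suppose that they agree on $C_c^\infty(\mathbb R)$. Both are continuous for the norm $\sum_{j\le2}\int|h^{(j)}|e^{|x|/2}dx$. So they agree for $h(x)=x^3e^{-wx}\mathbf 1_{x>0}$ with $\operatorname{Re}w>1$. This says that
$$\sum_{\beta>0}\big((w-\rho)^{-4}-(w+\bar\rho)^{-4}\big)=0.$$
The left side is meromorphic in $w$, and any zero with $\beta>0$ would be a pole of it •

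We return to the number field $K$ and to the projection $Q_\Lambda$ of $L^2(C)$.

**Theorem VI:** *For every test function $h$ on $C$ the operator $Q_\Lambda U(h)$ is of trace class, and*
$$\begin{aligned}\operatorname{Tr}(Q_\Lambda U(h))&=2h(1)\log\Lambda-\sum_\chi\sum_{\xi_\chi(\rho)=0}\int\hat h(\chi;it)\,d\omega_\rho(t)+o(1)\\&=2h(1)\log\Lambda-\mathcal W(h)+R(h)+o(1),\end{aligned}$$
*with $R(h)$ as in the Introduction. The global trace formula (0) holds for all $h$ if and only if all Hecke L-functions of $K$ satisfy the Riemann Hypothesis* •

**Proof:** The form (2) and its domain are invariant under the compact group $C^1$. So $Q_\Lambda$ is the direct sum over $\chi$ of the projections of Theorem V. The factorization used there shows that the trace norms of the components of $Q_\Lambda U(h)$ decrease rapidly with $|\chi|$. Let $\kappa_\chi$ be the spectral densities of these projections. Since $h(1)=\sum_\chi h_\chi(0)$,
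$$2h(1)\ell-\operatorname{Tr}(Q_\Lambda U(h))=\sum_\chi\int\hat h(\chi;it)\,(2\ell-\kappa_\chi(t))\frac{dt}{2\pi}.$$
Theorem V gives the limit of each term. We need a summable bound which is independent of $\Lambda$. By (13),
$$\int p\,|2\ell-\kappa_\chi|\frac{dt}{2\pi}\le\ell+1-\int p\,\kappa_\chi\frac{dt}{2\pi}.$$
If $M_\chi>\ell$, this is at most $2M_\chi$.

Suppose that $M_\chi\le\ell$. Only finitely many values of $b$ occur, so (14) holds uniformly in $\chi$. For large $\Lambda$ it implies $\eta^2N\ge c_0M_\chi\log N$ for all these characters. Then (9) and the second statement of Theorem III bound the right side by $cM_\chi^2$.

So the term of index $\chi$ is $O\big(M_\chi^2\sup_t|\hat h(\chi;it)|/p(t)\big)$. This is summable, and the first formula follows by dominated convergence.

For $\beta>0$, the pair of zeros $\pm\beta+i\gamma$ contributes $2\int h_\chi(x)e^{i\gamma x}e^{-\beta|x|}dx$ to the sum of harmonic measures. It contributes $2\int h_\chi(x)e^{i\gamma x}\cosh(\beta x)dx$ to the left side of (1). Since $\cosh\beta x-e^{-\beta|x|}=\sinh\beta|x|$, the second formula follows.

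The Riemann Hypothesis gives $R=0$. The converse follows from Theorem V, applied to test functions with a single component •

Weil positivity is a theorem for test functions of small support [Yo92], [CC21]. The trace formula behaves differently, as we now show.

Take $K=\mathbb Q$. Let $h_0$ be even, real, smooth and supported in $(-1,1)$, with $h_0(0)=1$ and $\sum_{j\le3}\int_0^1|h_0^{(j)}|\le75$. For $(1-x^2)^3$ this sum is less than $21$, so a slightly contracted and smoothed multiple of that function will do. Put $h(u)=h_0(10^{10}\log|u|)$. No finite place contributes to $\mathcal W(h)$.

**Theorem VII:** *For this test function,*
$$\lim_{\Lambda\to\infty}\big(\operatorname{Tr}(Q_\Lambda U(h))-2\log\Lambda\big)\le-\mathcal W(h),$$
*with equality if and only if the Riemann Hypothesis holds for $\zeta$* •

**Proof:** Only $\chi=1$ occurs. A zero with $\beta>0$ contributes $4\int_0^\infty F(x)\cos\gamma x\,dx$ to $R(h)$, where $F(x)=h_0(10^{10}x)\sinh\beta x$. We have $F(0)=0$ and $F'(0)=\beta$. Leibniz's rule gives $\int_0^\infty|F'''|\le4\cdot75\cdot10^{10}\beta$. Three integrations by parts then give
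$$\int_0^\infty F\cos\gamma x\,dx=-\frac\beta{\gamma^2}+\frac1{\gamma^3}\int_0^\infty F'''\sin\gamma x\,dx\le-\frac\beta{\gamma^2}\Big(1-\frac{3\cdot10^{12}}{|\gamma|}\Big).$$
By [PT21], every non-critical zero of $\zeta$ has $|\gamma|>3\cdot10^{12}$. So every term of $R(h)$ is strictly negative •

## The contraction semi-group and the zeros

In the setting of Theorem V, let $S_\Lambda$ be the projection onto $L^2(-\ell,\ell)$, and put $K_\Lambda=S_\Lambda-Q_\Lambda$. This operator plays the part of the projection onto the interacting space. We identify the limit of the dilations compressed by it.

Let $\mathcal K_+=H^2\ominus BH^2$, a subspace of $L^2(-\infty,0)$. Let $\mathcal K_-$ be its image under $f(x)\mapsto\overline{f(-x)}$. Let $\mathcal K_0$ be a Hilbert space with an orthonormal basis indexed by the critical zeros, repeated according to multiplicity.

On $\mathcal K_-\oplus\mathcal K_0\oplus\mathcal K_+$ define $Z(x)$ as follows. On $\mathcal K_\pm$ it is the compression of the translation by $x$. On $\mathcal K_0$ it is diagonal, with entries $e^{i\gamma x}$. For $x\ge0$ this is a contraction semi-group. Put $Z(h)=\int h(x)Z(x)dx$.

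**Theorem VIII:** *For $r\ge2$ and $h_1,\dots,h_r\in C_c^\infty(\mathbb R)$,*
$$\operatorname{Tr}\big(K_\Lambda U(h_1)\cdots K_\Lambda U(h_r)\big)\to\operatorname{Tr}\big(Z(h_1)\cdots Z(h_r)\big)\quad\bullet$$

**Proof:** We keep the notation of the proof of Theorem IV and drop the index $\Lambda$. Put $\Delta=S-Q-\Pi_Y$ and $U=U(h)$. Then
$$\Delta^2-\Delta=(1-S)Q+Q(1-S)+Q\Pi_Y+\Pi_YQ.$$
By (11), the last two terms have bounded rank and norm $O(\varepsilon)$.

Let $a(x)=e^{\ell-|x|}\mathbf 1_{|x|>\ell}$, a function of norm $1$. Then $(1-S)Q=aXQ$ for an operator $X$ with $\|X\|\le\varepsilon$. By (13),
$$|\operatorname{Tr}(U^*(1-S)QU)|\le\varepsilon\|U^*a\|_{HS}\|QU\|_{HS}=O(\varepsilon\sqrt\ell).$$
Hence $\|\Delta U\|_{HS}^2=\int|\hat h(it)|^2\nu(t)\frac{dt}{2\pi}+o(1)$. By (12), its upper limit is arbitrarily small for large $\Sigma$. By (10), the limit of $\|\Pi_YU\|_{HS}$ is bounded independently of $\Sigma$. So we may replace $K_\Lambda$ by $\Pi_Y$ in the trace, with an arbitrarily small error.

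In the basis chosen for $Y$, the matrix of $\Pi_YU(h)\Pi_Y$ converges to the matrix of $Z(h)$ compressed to the finite-dimensional space attached to $\Sigma$. These spaces exhaust $\mathcal K_-\oplus\mathcal K_0\oplus\mathcal K_+$. Finally $\|Z(h)\|_{HS}^2\le\sum_\rho\int|\hat h(it)|^2d\omega_\rho<\infty$, so the compressions converge to $Z(h)$ in Hilbert-Schmidt norm •

Thus the cutoff produces a unitary group whose frequencies are the ordinates of the critical zeros, with their exact multiplicities. The Riemann Hypothesis says that it produces nothing else.

## Evaluation of the trace with the prolate cutoff

We now take $K=\mathbb Q$ and $\chi=1$, so that $\ell_N=\frac12\log(2N/\pi)$. For an even function $\varphi$ on $\mathbb R$ the map $E$ becomes, up to a factor $2$,
$$E\varphi(x)=e^{x/2}\sum_{m\ge1}\varphi(me^x).$$
Write $\tilde\varphi(y)=\int\varphi(v)e^{-2\pi ivy}dv$. Let $P$ be the projection onto $L^2(-\Lambda,\Lambda)$ and $\widetilde P$ its Fourier conjugate. The prolate functions $\psi_n$ are the normalized eigenfunctions of $P\widetilde PP$, extended by zero, with eigenvalues $\lambda_0>\lambda_1>\cdots$. We use two classical results.

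- By [SP61], $\psi_n$ has the parity of $n$ and has $n$ zeros in $(-\Lambda,\Lambda)$. On that interval it is proportional to $\tilde\psi_n$. On the whole line $\tilde\psi_n$ solves
$$((\Lambda^2-y^2)v')'=(4\pi^2\Lambda^2y^2-\tau_n)v\tag{15}$$
for some $\tau_n>0$.
- By [LW80], the number of $\lambda_n$ above a fixed $\alpha\in(0,1)$ is $4\Lambda^2+\frac2{\pi^2}\log\frac{1-\alpha}\alpha\log\Lambda+o(\log\Lambda)$. So for large $\Lambda$ we have $\lambda_n>\frac14$ if $n\le4\Lambda^2$, and $\lambda_n<\frac34$ otherwise.

Let $\mathcal P$ be the span of the $\psi_n$ with $n$ even and $n\le4\Lambda^2$. This is the space proposed in [Co99, VIII]. Let $\mathcal P_0$ be its subspace defined by $\varphi(0)=\int\varphi=0$.

**Theorem IX:** *The spaces $E(\mathcal P_0)$ are a cutoff for Riemann's $\xi$. Hence Theorems V and VII hold when $Q_\Lambda$ is replaced by the orthogonal projection onto $E(\mathcal P_0)$* •

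**Proof:** We begin with three estimates.

First, since $\lambda_n>\frac14$, each $\varphi\in\mathcal P$ is the restriction of a function of norm at most $2\|\varphi\|$ with spectrum in $[-\Lambda,\Lambda]$. So on $(-\Lambda,\Lambda)$
$$|\varphi|^2\le8\Lambda\|\varphi\|^2,\qquad|\varphi'|\le c\Lambda^{3/2}\|\varphi\|.\tag{16}$$

Second, by (16), at least half of $\|\varphi\|^2$ comes from $|y|\ge1/(32\Lambda)$. In that range, Möbius inversion writes $\varphi(y)$ as $\sum_{m\le32\Lambda^2}\mu(m)g(my)$, where $g(y)=\sum_{m\ge1}\varphi(my)$. The norm of $g$ in $L^2(0,\infty)$ is $\|E\varphi\|$. Hence
$$\|\varphi\|\le c\Lambda\|E\varphi\|.\tag{17}$$

Third, for $n\le4\Lambda^2$,
$$\sqrt{\tau_n}\le2\pi\Lambda^2+\pi/2.\tag{18}$$
Indeed, suppose that $\tau_n\ge4\pi^2\Lambda^4$. Then $v(t)=\sqrt{1-t^2}\,\psi_n(\Lambda t)$ solves $v''+\Omega v=0$ on $(-1,1)$, with
$$\Omega(t)=\frac{\tau_n-4\pi^2\Lambda^4t^2}{1-t^2}+\frac1{(1-t^2)^2}>\tau_n.$$
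By Sturm's theorem, the $n+1$ intervals cut out by the zeros of $v$ have length at most $\pi/\sqrt{\tau_n}$. This gives (18).

*Property (a).* Let $\varphi\in\mathcal P_0$ and $f=E\varphi$. Then $f$ vanishes for $x>\ell$. Poisson's formula gives, for almost every $y=e^x$,
$$f(-x)=y^{1/2}\sum_{m\ge1}\tilde\varphi(my).$$
The partial sums of $y\sum\tilde\varphi(my)$ are bounded independently of $y$. Indeed they come from the Fourier series of a periodization of $\varphi$, which has mean zero and total variation at most that of $\varphi$. So $f(-x)=O_\varphi(e^{-x/2})$. By analytic continuation,
$$\hat f(z)=\zeta(s)\int_0^\infty\varphi(y)y^{s-1}dy\qquad(\operatorname{Re}s>0),$$
which gives (a).

*Property (b).* Fix $\delta>0$ and a smooth function $\vartheta$ with values in $[0,1]$, equal to $0$ below $\delta$ and to $1$ above $2\delta$. Put $\ell'=\ell+2\delta$ and $f_1(x)=f(x)(1-\vartheta(-x-\ell))$. By dominated convergence, for $|\operatorname{Re}z|<\frac12$,
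$$\hat f(z)-\hat f_1(z)=\sum_{m\ge1}m^{z-1/2}\int_0^\infty\tilde\varphi(y)\,a_m(y)\,dy,\qquad a_m(y)=\vartheta\Big(\log\frac y{m\Lambda}\Big)y^{-z-1/2}.$$

Expand $\varphi$ in the $\psi_n$. By (18), for large $\Lambda$, the function $V_n(y)=4\pi^2\Lambda^2y^2-\tau_n$ is $\gg_\delta\Lambda^2y^2$ on the support of $a_m$. By (15) and integration by parts, $\int\tilde\psi_na$ does not change when $a$ is replaced by $((\Lambda^2-y^2)(a/V_n)')'$. There is no boundary term, because $\tilde\psi_n$ and its derivative are $O(1/y)$ at infinity.

Doing this twice replaces $a_m$ by a function which is supported in $y\ge m\Lambda$ and is
$$O_\delta\big((1+|z|)^4\Lambda^{-4}y^{-\operatorname{Re}z-9/2}\big).$$
Since $\|\tilde\psi_n\|=1$, the $m$-th term for $\psi_n$ is $O_\delta((1+|z|)^4\Lambda^{-8-\operatorname{Re}z}m^{-9/2})$. The moduli of the coefficients of $\varphi$ have sum at most $c\Lambda\|\varphi\|$, which is at most $c\Lambda^2\|f\|$ by (17). With $T=\Lambda^{5/4}$ we get
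$$|\hat f(z)-\hat f_1(z)|=O_\delta(\Lambda^{-1})\,\Lambda^{|\operatorname{Re}z|}\|f\|\qquad(|\operatorname{Im}z|\le T).$$
Also $\int_{|t|>T}p\,\kappa_W\,dt\le2\pi p(T)\dim W=O(\Lambda^{-1/2})$ for $W=E(\mathcal P_0)$. Letting $\delta\to0$ slowly enough gives (b).

*Property (c).* Put $\eta=\Lambda^{-1/2}$, and let $N$ be the largest integer with $\ell_N\le\ell-2\eta$. Call a quantity negligible if it is $O(\Lambda^{-A})$ for every $A$. Let $\mathcal H$ be the span of the even Hermite functions of index at most $2N+2$, with ground state $e^{-\pi y^2}$. Taking Mellin transforms shows that $V_N$ is the image under $E$ of the $\varphi\in\mathcal H$ with $\varphi(0)=\int\varphi=0$.

Let $\varphi\in\mathcal H$ be a unit vector. The Hermite recurrence gives $\|(\sqrt\pi y)^j\varphi\|\le(2N+2+j)^{j/2}$. With $j=\lfloor\eta N\rfloor$ this shows that $\|(1-P)\varphi\|\le e^{-\eta j}$, which is negligible. The same holds for $\|(1-\widetilde P)\varphi\|$, because $\mathcal H$ is stable under the Fourier transform. Therefore
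$$\sum_n(1-\lambda_n)|\langle\psi_n|\varphi\rangle|^2=\|(1-\widetilde P)P\varphi\|^2$$
is negligible. Let $\varphi_1$ be the projection of $\varphi$ to $\mathcal P$, and put $r=\varphi-\varphi_1$. Since $\lambda_n<\frac34$ for $n>4\Lambda^2$, the norm $\|r\|$ is negligible.

By (16) and the Hermite recurrences, three further quantities are bounded by a fixed power of $\Lambda$: the norm $\|yr\|$, the Lipschitz constant of $r$ on $(-\Lambda,\Lambda)$, and $\int(1+|y|)|dr|$. It follows that $r(0)$ and $\int r$ are negligible.

All this applies in particular to $e^{-\pi y^2}$ and $y^2e^{-\pi y^2}$, on whose span the two linear forms $\varphi(0)$ and $\int\varphi$ are independent. Now suppose that $\varphi(0)=\int\varphi=0$. Adding to $\varphi_1$ a negligible combination of the projections of those two functions, we arrange that $\varphi_1\in\mathcal P_0$. The bounds on $r$ remain valid.

Integration by parts shows that the Mellin transform of $r$ is $O(\Lambda^c/|s|)$ on the critical line. There $\zeta(s)=O(|s|^{1/3})$. So for every $X\ge1$
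$$\|Er\|^2\le c\big(X^{2/3}\|r\|^2+\Lambda^cX^{-1/3}\big).$$
Taking for $X$ a large power of $\Lambda$ shows that $\|Er\|$ is negligible. By (17), $\|E\varphi_1\|\ge c/\Lambda$. So the distance from $E\varphi$ to $E(\mathcal P_0)$ is a negligible multiple of $\|E\varphi\|$, which is (c) •

## References

[ACL26] R. Andrews, A. Connes, A. La Gatta, *The uncertainty operator, the Weil ground state and the zeros of zeta: a numerical study and conditional positivity of the Weil quadratic form*, arXiv:2611.13129.

[BN86] D. Bump, E. K.-S. Ng, *On Riemann's zeta function*, Math. Z. 192 (1986).

[Bu98] J.-F. Burnol, *The Explicit Formula and a Propagator*, math/9809119.

[Bu99] J.-F. Burnol, *Scattering on the p-adic field and a trace formula*, math/9901051.

[Bu01] J.-F. Burnol, *An adelic causality problem related to abelian L-functions*, J. Number Theory 87 (2001), math/0001013.

[CC21] A. Connes, C. Consani, *Weil positivity and trace formula, the archimedean place*, Selecta Math. 27 (2021).

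[CC23] A. Connes, C. Consani, *Spectral triples and ζ-cycles*, Enseign. Math. 69 (2023).

[CCM24] A. Connes, C. Consani, H. Moscovici, *Zeta zeros and prolate wave operators*, Ann. Funct. Anal. 15 (2024).

[CK26] A. Connes, D. Kastoris, *On eigenvalues of the Weil quadratic form*, arXiv:2612.11934.

[Co99] A. Connes, *Trace formula in noncommutative geometry and the zeros of the Riemann zeta function*, Selecta Math. 5 (1999), math/9811068.

[De01] A. Deitmar, *A semi-local trace identity and the Riemann hypothesis for function fields*, math/0111108.

[GJ72] R. Godement, H. Jacquet, *Zeta Functions of Simple Algebras*, Lecture Notes in Math. 260 (1972).

[IK04] H. Iwaniec, E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc. (2004).

[JS76] H. Jacquet, J. Shalika, *A non-vanishing theorem for zeta functions of GL(n)*, Invent. Math. 38 (1976).

[JS81] H. Jacquet, J. Shalika, *On Euler products and the classification of automorphic representations I*, Amer. J. Math. 103 (1981).

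[La59] P. D. Lax, *Translation invariant spaces*, Acta Math. 101 (1959).

[LW80] H. J. Landau, H. Widom, *Eigenvalue distribution of time and frequency limiting*, J. Math. Anal. Appl. 77 (1980).

[Me05] R. Meyer, *On a representation of the idele class group related to primes and zeros of L-functions*, Duke Math. J. 127 (2005).

[PT21] D. Platt, T. Trudgian, *The Riemann hypothesis is true up to $3\cdot10^{12}$*, Bull. London Math. Soc. 53 (2021).

[SP61] D. Slepian, H. O. Pollak, *Prolate spheroidal wave functions, Fourier analysis and uncertainty I*, Bell System Tech. J. 40 (1961).

[Ta50] J. Tate, *Fourier analysis in number fields and Hecke's zeta-functions*, thesis, Princeton (1950).

[We52] A. Weil, *Sur les « formules explicites » de la théorie des nombres premiers*, Comm. Sém. Math. Univ. Lund (1952).

[Yo92] H. Yoshida, *On Hermitian forms attached to zeta functions*, Adv. Stud. Pure Math. 21 (1992).
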